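\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Cyclic colorings of plane graphs\\ with $\lfloor 3\Delta^*/2\rfloor+2$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vertices of every plane graph with maximum face size
$\Delta^*$ can be colored with $\lfloor 3\Delta^*/2\rfloor+2$ colors so that
no color is repeated on a face. Thus the Cyclic Coloring Conjecture holds up
to two colors for every value of $\Delta^*$.
\end{abstract}

\section{Introduction}
\label{sect-intro}

In 1969, Ore and Plummer~\cite{bib-ore69+} introduced {\em cyclic colorings},
the vertex colorings of a plane graph in which no color is repeated on a face.
For triangulations, these are the usual proper colorings. When faces of size
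four are allowed, one arrives at Ringel's problem~\cite{bib-ringel65} on
coloring $1$-planar graphs. In general, the number of colors needed is governed
by the maximum face size $\Delta^*$. By subdividing the three edges of the
triangular prism that lie in no triangle, one obtains for each $\Delta^*\ge 4$
a graph with $\lfloor 3\Delta^*/2\rfloor$ vertices, every two of which share
a face.

The Cyclic Coloring Conjecture, stated by Borodin~\cite{bib-borodin84} and often
attributed to Ore and Plummer, says that these examples are the worst possible:
$\lfloor 3\Delta^*/2\rfloor$ colors should always suffice. The case $\Delta^*=3$
is the Four Color Theorem~\cite{bib-appel76+}, the case $\Delta^*=4$ is due to
Borodin~\cite{bib-borodin84,bib-borodin95}, and the case $\Delta^*=6$ was settled
with computer assistance by Hebdige and Kr\'al'~\cite{bib-hebdige16+}.
The general bound $2\Delta^*$ of Ore and Plummer was lowered to
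$\lfloor 9\Delta^*/5\rfloor$ by Borodin, Sanders and Zhao~\cite{bib-borodin99+}
and to $\lceil 5\Delta^*/3\rceil$ by Sanders and Zhao~\cite{bib-sanders01+}.
Amini, Esperet and van den Heuvel~\cite{bib-amini13+}, building on the work of
Havet, van den Heuvel, McDiarmid and Reed~\cite{bib-havet08+}, obtained the
asymptotic bound $(3/2+o(1))\Delta^*$ by means of Kahn's theorem on list
edge-colorings~\cite{bib-kahn00}. Lu and Wang~\cite{bib-lu26+} recently refined
this probabilistic approach to prove the related conjecture of Wegner on squares
of planar graphs for sufficiently large maximum degree.

Stronger bounds are known when the faces overlap little.
Borodin, Broersma, Glebov and van den Heuvel~\cite{bib-borodin07+} gave a bound
in terms of $\Delta^*$ and the largest number of vertices shared by two faces.
For $3$-connected graphs, the bound $\Delta^*+2$ conjectured by Plummer and
Toft~\cite{bib-plummer87+} holds if $\Delta^*\ge 16$, see~\cite{bib-dvorak21+}.
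If the faces of size at least four are vertex-disjoint, then $\Delta^*+1$ colors
are enough. This was shown for $\Delta^*=4$ by Kr\'al' and
Stacho~\cite{bib-kral10+}, who thereby proved a conjecture of Albertson, and for
larger $\Delta^*$ by Azarija, Erman, Kr\'al', Krnc and
Stacho~\cite{bib-azarija12+}.

Here we put no restriction on the faces or on $\Delta^*$, and we show that
$\lfloor 3\Delta^*/2\rfloor+2$ colors suffice. This does not prove the
conjecture, but it determines the number of colors needed in the worst case
up to an error of two for every $\Delta^*$. It improves the bound of Sanders and
Zhao for $\Delta^*=11$ and for all $\Delta^*\ge 13$, and it replaces the error
term $o(\Delta^*)$ of~\cite{bib-amini13+} by $2$. The proof is elementary.

\section{Overview}
\label{sect-overview}

Our plane graphs may have loops and parallel edges. We write $V(f)$ for the set
of vertices incident with a face $f$, and the {\em size} of $f$ is
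$|f|=|V(f)|$. The terms {\em $d$-vertex} and {\em $\ell$-face} refer to the degree
and to the size, respectively. A face is {\em non-triangular} if its size is at
least four. The {\em cyclic neighbors} of a vertex are the other vertices that
share a face with it.

Throughout the paper, $D\ge 10$ is an integer and
$$s=\lfloor D/2\rfloor+2\qquad\mbox{and}\qquad k=D+s=\lfloor 3D/2\rfloor+2\;\mbox{.}$$
Note that $2s\ge D+3$. The colors are the integers $1,\ldots,k$.
Consider the plane graphs that have no face of size greater than $D$ and no
cyclic coloring with $k$ colors. Such a graph is called {\em $D$-minimal} if it has
as few vertices as possible and, subject to this, as few edges as possible.

Theorem~\ref{thm-our} will state that $D$-minimal graphs do not exist.
The smaller face sizes are covered by the theorem of Sanders and
Zhao~\cite{bib-sanders01+} that every plane graph with maximum face size
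$\Delta^*$ has a cyclic coloring with $\lceil 5\Delta^*/3\rceil$ colors, since
$\lceil 5\Delta^*/3\rceil\le\lfloor 3\Delta^*/2\rfloor+2$ for
$3\le\Delta^*\le 9$. Together, the two results give our main theorem.

\begin{theorem}
\label{thm-main}
Every plane graph with maximum face size $\Delta^*\ge 3$ has a cyclic coloring
with at most $\lfloor 3\Delta^*/2\rfloor+2$ colors.
\end{theorem}

The proof has two parts. In the first, we study the vertices that lie on only
two non-triangular faces, which we call links. We leave one link uncolored and
move the uncolored position from face to face in a depth-first search.
If the sum of the colors is as small as possible, then almost no link can be
reached from both of its faces. This lets us assign the links to faces so that,
on average, a face receives fewer than half of its vertices.
In the second part, the assignment tells each face where to send its charge in
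a discharging argument, and we obtain a contradiction with Euler's formula.

Several ingredients come from earlier work. Vertices lying on two large faces are
treated as edges of a multigraph in~\cite{bib-amini13+,bib-jendrol21+}, and
similarly in~\cite{bib-havet08+}. Moving an uncolored element goes back to
Shannon~\cite{bib-shannon49} and Vizing~\cite{bib-vizing64}, and doing so from
an extremal coloring is in the spirit of Mozhan~\cite{bib-mozhan83}. The count in
Lemma~\ref{lm-three} is the one behind Shannon's theorem, and
Lemmas~\ref{lm-conn} and~\ref{lm-delete} are standard.
To our knowledge, the search and its analysis in Lemma~\ref{lm-double} are new.

\section{Reducible configurations}
\label{sect-reduce}

We fix a $D$-minimal graph $G$ for this section. The first lemma rules out small
cuts and adjacent faces that could be merged.

\begin{lemma}
\label{lm-conn}
The graph $G$ is loopless and $2$-connected. If two faces $f$ and $g$ share
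an edge, then $|f|+|g|\ge D+3$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the faces, possibly equal, on the two sides of an edge.
Deleting the edge replaces them by a face with vertex set $V(f)\cup V(g)$, and
every cyclic coloring of the new graph is a cyclic coloring of $G$.
The minimality of $G$ therefore gives
\begin{equation}
|V(f)\cup V(g)|>D\;\mbox{.}\label{eq-union}
\end{equation}

Suppose that a simple closed curve has vertices of $G$ on both of its sides and
lies in a single face $f$, except that it may pass through one vertex.
Let $G_1$ and $G_2$ be the parts of $G$ on the two sides, each including the vertex
on the curve if there is one. Every face of $G_i$ is a face of $G$, apart from
one face whose vertex set is $V(f)\cap V(G_i)$. Hence both graphs have cyclic
colorings with $k$ colors. Since $|f|\le k$, we can permute the colors in $G_2$ so
that the colorings agree on the common vertex and the vertices of $f$ have distinct
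colors. This yields a cyclic coloring of $G$, so there is no such curve.

It follows that one side of any loop contains no vertex. That side would contain
a $1$-face, whose edges violate (\ref{eq-union}). So $G$ is loopless.
It is also $2$-connected, because it has more than $k$ vertices, and a loopless
plane graph that is disconnected or has a cut-vertex admits a curve as above.
Finally, two faces that share an edge share two vertices, and
(\ref{eq-union}) gives $|f|+|g|\ge D+3$.
\end{proof}

By Lemma~\ref{lm-conn}, every face is bounded by a cycle of length at least three,
and every $d$-vertex lies on $d$ distinct faces. The next lemma provides
the colorings that we will modify.

\begin{lemma}
\label{lm-delete}
For every vertex $u$, the vertices of $G$ other than $u$ can be colored with $k$
colors so that no color is repeated on a face of $G$. In particular, $u$ has at
least $k$ cyclic neighbors.
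\end{lemma}

\begin{proof}
Contract an edge $uw$ and call the new vertex $w$. The faces of the resulting graph
correspond to those of $G$, with $u$ replaced by $w$ in their vertex sets.
By minimality, this graph has a cyclic coloring with $k$ colors, which is the
coloring we seek. It cannot be extended to $u$, so all $k$ colors appear on
the cyclic neighbors of $u$.
\end{proof}

A {\em link} is a vertex incident with exactly two non-triangular faces, and we say
that it {\em joins} these faces. The {\em thread} of a link $u$ joining $f$ and $g$
is the component containing $u$ of the intersection of the boundary cycles of
$f$ and $g$. We collect the basic properties of links.

\begin{lemma}
\label{lm-link}
The links of $G$ are precisely the $2$-vertices, the $3$-vertices incident with
a $3$-face, and the $4$-vertices incident with two $3$-faces.
If a link $u$ joins $f$ and $g$, then
\begin{enumerate}
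\item[(a)] every cyclic neighbor of $u$ lies on $f$ or $g$,
\item[(b)] both $f$ and $g$ have size at least eight, and
\item[(c)] the thread of $u$ consists of $u$ alone if $u$ is a $4$-vertex, and otherwise
it is a path with two distinct ends, both of degree at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-conn}, each face that shares an edge with a $3$-face has size $D$.
Hence any two cyclic neighbors lie on a common non-triangular face, which proves (a).
Since every vertex has at least $k>D$ cyclic neighbors, it lies on at least two
non-triangular faces. Moreover, no two consecutive faces around a vertex are $3$-faces.
These two facts give the description of links.

By (a) and Lemma~\ref{lm-delete}, we have $|V(f)\cup V(g)|\ge k+1$. Thus each of $f$
and $g$ has size greater than $s\ge 7$, which proves (b). The inequality also shows that
the boundary cycles of $f$ and $g$ are different, so the thread is a path.
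If $u$ is a $4$-vertex, then every edge at $u$ lies on a $3$-face and the path is trivial.
Otherwise, $f$ and $g$ share an edge at $u$. A $2$-vertex of the thread has both of its
edges on $f$ and $g$, so it is not an end. This proves (c).
\end{proof}

A {\em near-coloring} assigns colors to all vertices except one link, called its {\em hole},
so that no color is repeated on a face. Its {\em weight} is the sum of the colors of
all colored vertices. By Lemma~\ref{lm-delete}, every link is the hole of some near-coloring.
For a near-coloring $\varphi$ and a non-triangular face $f$, let $M_\varphi(f)$ be the set
of colors that do not appear on $f$. We always have $|M_\varphi(f)|\ge k-D=s$.
The following lemma describes how the hole can be moved.

\begin{lemma}
\label{lm-shift}
Let $\varphi$ be a near-coloring whose hole $u$ joins $f$ and $g$.
\begin{enumerate}
\item[(a)] The sets $M_\varphi(f)$ and $M_\varphi(g)$ are disjoint, and each has at least
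$s+1$ elements.
\item[(b)] Let $v$ be a link that joins $f$ to a face $h$ and has a color $c\in M_\varphi(g)$.
Then $h\ne g$, and coloring $u$ with $c$ and uncoloring $v$ produces a near-coloring of the
same weight. This operation adds $c$ to the set of colors missing at $h$, removes $c$ from
the set of colors missing at $g$, and changes no other set of missing colors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-link}(a), a color missing at both $f$ and $g$ could be given to $u$,
completing a cyclic coloring of $G$. Each of the two faces has at most $D-1$ colored
vertices, so (a) follows. In (b), the color $c$ does not appear on $g$, so $h\ne g$.
It appears on $f$ only at $v$, and hence it can be moved from $v$ to $u$.
The only non-triangular faces containing $u$ or $v$ are $f$, $g$ and $h$, and the set
of colors on $f$ stays the same.
\end{proof}

We refer to the operation in Lemma~\ref{lm-shift}(b) as {\em shifting the hole to $v$}.

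We now describe the search. Let $U$ be a set of non-triangular faces.
A {\em $U$-link} is a link that joins two faces of $U$, and we assume that there is
at least one. Among all near-colorings whose hole is a $U$-link, fix one of minimum weight
and call it $\varphi$. Let $r$ and $q$ be the faces joined by its hole.

We grow a tree $T$ with root $r$ whose nodes are faces of $U$. Each face $f\in T$ comes with
a face $p(f)\in U$, a link $u_f$ joining $f$ and $p(f)$, and a near-coloring $\varphi_f$ with
hole $u_f$. At the start, $T$ consists of $r$ only, $p(r)=q$ and $\varphi_r=\varphi$.
An {\em exit} of $f\in T$ is a $U$-link incident with $f$ whose color under $\varphi_f$
belongs to $M_{\varphi_f}(p(f))$. An exit of $f$ joins $f$ to another face, and we say that
it {\em leads} to that face. Note that no exit of $f$ leads to $p(f)$.

To {\em explore} a face $f\in T$, we examine its exits in the decreasing order of their colors
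under $\varphi_f$. If the current exit $v$ leads to a face already in $T$, we do nothing.
If it leads to a face $h\notin T$, we add $h$ to $T$ as a child of $f$, set $p(h)=f$ and $u_h=v$,
and let $\varphi_h$ be obtained from $\varphi_f$ by shifting the hole to $v$. We then explore $h$
before examining the next exit of $f$. The search consists of exploring $r$, and from now on
$T$ denotes the final tree.

Every exit of a face of $T$ leads to a face of $T$. For $f\ne r$, the face $p(f)$ is the parent of $f$.
The face $q=p(r)$ may belong to $T$, but it is not a child of $r$. Consequently, the links $u_f$,
$f\in T$, are distinct. If $r=f_0,f_1,\ldots,f_m$ is a path in $T$, then $\varphi_{f_m}$ arises from
$\varphi$ by giving $u_{f_{i-1}}$ the color $\varphi(u_{f_i})$ for $i=1,\ldots,m$ and uncoloring $u_{f_m}$.

The next two lemmas analyze the search. The first shows that it cannot close a triangle
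through $r$ and $q$.

\begin{lemma}
\label{lm-three}
No child of $r$ has an exit leading to $q$. If $q\in T$, then no child of $q$ has an exit
leading to $r$.
\end{lemma}

\begin{proof}
Suppose that $\{g,g'\}=\{r,q\}$ and that a child $h$ of $g$ has an exit $v$ leading to $g'$.
Write $M$ for $M_{\varphi_h}$. By Lemma~\ref{lm-shift}(a), the sets $M(h)$ and $M(g)$ are disjoint
and have at least $s+1$ elements each. Shifting the hole from $u_h$ to $v$ keeps the set of colors
missing at $h$ and enlarges the set of colors missing at $g'$. Applying Lemma~\ref{lm-shift}(a) after
this shift, we see that $M(h)$ is also disjoint from $M(g')$.

The sets $M_\varphi(r)$ and $M_\varphi(q)$ are disjoint. In each of the shifts that turn $\varphi$
into $\varphi_h$, the only face that gains a missing color is the one being added to $T$.
This face is never $r$, and it is $q$ at most once. Hence $M(r)$ and $M(q)$ have at most one
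color in common. It follows that
$$k\ge |M(h)|+|M(g)|+|M(g')|-1\ge 3s+1\;\mbox{,}$$
which is impossible since $k=D+s$ and $2s>D$.
\end{proof}

Call a link a {\em double exit} if it joins two faces of $T$ and is an exit of both.
The following lemma is the core of the proof. It is the place where the minimality of
the weight and the order of the exits are used.

\begin{lemma}
\label{lm-double}
Every double exit is incident with $r$, and there are at most $|T|/2$ double exits.
\end{lemma}

\begin{proof}
Let $v$ be a double exit joining $f$ and $h$, where $f$ was added to $T$ before $h$.
Since $u_g$ is never an exit of $g$, the link $v$ differs from all the links $u_g$, $g\in T$.
So $v$ has the same color $c=\varphi(v)$ in all the near-colorings $\varphi_g$.

When $v$ was examined as an exit of $f$, the face $h$ was already in $T$, for otherwise $v$ would
be $u_h$. Hence $h$ was added during the exploration of $f$, before $v$ was examined.
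Thus $h$ is a descendant of $f$. Let $f=g_0,g_1,\ldots,g_m=h$ be the path from $f$ to $h$ in $T$,
and put $v_i=u_{g_i}$ for $i=0,\ldots,m$ and $v_{m+1}=v$. The exit $v_1$ of $f$ was examined
before $v$, and so
\begin{equation}
\varphi(v_1)>c\;\mbox{.}\label{eq-order}
\end{equation}

As $v$ is an exit of $h$, we can shift the hole of $\varphi_h$ to $v$. The resulting near-coloring
$\psi$ has the same weight as $\varphi$, its hole is a $U$-link, and $c\in M_\psi(f)$ by
Lemma~\ref{lm-shift}(b). It arises from $\varphi_f$ by giving $v_i$ the color $\varphi(v_{i+1})$ for
$i=0,\ldots,m$ and uncoloring $v$.

If $c\in M_\psi(p(f))$, then the link $v_0$, which joins $f$ and $p(f)$, can be recolored with $c$.
By (\ref{eq-order}), this lowers the weight, contrary to the choice of $\varphi$.
Therefore $c$ appears on $p(f)$ under $\psi$. It does not appear there under $\varphi_f$, because $v$ is
an exit of $f$. So there is an index $i\in\{0,\ldots,m\}$ such that $v_i$ is incident with $p(f)$ and
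$\varphi(v_{i+1})=c$.

By (\ref{eq-order}), we have $i\ge 1$, and thus $p(f)$ is one of the faces $g_{i-1}$ and $g_i$
joined by $v_i$. Hence $p(f)$ is a descendant of $f$, which is possible only if $f=r$ and $p(f)=q$.
In particular, $v$ is incident with $r$ and $c\in M_\varphi(q)$.
The link $v_{i+1}$ lies on $g_i$ and has the color $c$ under $\varphi$, so $g_i\ne q$.
It follows that $g_{i-1}=q$, that is, $g_i$ is a child of $q$.

Since $h$ has an exit leading to $r$, Lemma~\ref{lm-three} gives $g_i\ne h$.
So $i<m$, and $g_{i+1}$ is a grandchild of $q$ with $\varphi(u_{g_{i+1}})=c$.
The distinct vertices $u_{g_{i+1}}$ and $v$ have the same color under $\varphi$, so they do not
share a face. Hence $g_{i+1}\ne h$, and $g_{i+1}$ has a child $g_{i+2}$.

We associate the pair $\{g_{i+1},g_{i+2}\}$ with $v$. All double exits lie on $r$, so they have distinct
colors under $\varphi$. They therefore give rise to distinct grandchildren of $q$, and the associated pairs
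are disjoint. The bound follows.
\end{proof}

Repeating the search, we obtain the structure needed for the discharging.

\begin{lemma}
\label{lm-assign}
There is a set $F$ of non-triangular faces and, for each $f\in F$, a link $u_f$ joining $f$ to a face $p(f)$
and a set $N_f\subseteq V(f)$, such that
\begin{enumerate}
\item[(a)] $V(f)\cap V(p(f))\subseteq N_f$ for each $f\in F$,
\item[(b)] every link belongs to $N_f$ for some $f\in F$,
\item[(c)] $\sum_{f\in F}|N_f|\le\sum_{f\in F}\left(|f|-s-\frac12\right)$, and
\item[(d)] no two or three faces of $F$ are permuted cyclically by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U$ being the set of all non-triangular faces. As long as there is a $U$-link, run the search
and remove the faces of the resulting tree $T$ from $U$. Let $F$ be the set of all removed faces, with
$p(f)$ and $u_f$ as in the round in which $f$ was removed.

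Consider one round. For $f\in T$, let $N_f$ consist of $u_f$ and the vertices of $f$ whose color under
$\varphi_f$ appears on $p(f)$. This set satisfies (a). By Lemma~\ref{lm-shift}(a), at least $s+1$ colors are
missing at $p(f)$ and all of them appear on $f$. Hence $|N_f|\le |f|-s-1$. Now add all double exits to $N_r$.
By Lemma~\ref{lm-double}, we still have $N_r\subseteq V(r)$, and the total size of the sets grows by at most
$|T|/2$. Summing over all rounds gives (c).

No $U$-link remains at the end, so every link $v$ is incident with a face of $F$. Consider the first round in
which a face $f$ incident with $v$ is removed. In this round, $v$ is a $U$-link. If $v\notin N_f$, then $v$ is an
exit of $f$ and leads to a face $h\in T$. Either $v\in N_h$, or $v$ is an exit of $h$ as well and so $v\in N_r$.
This proves (b).

Finally, $p(f)$ belongs to $U$ in the round in which $f$ is removed. Thus faces permuted cyclically by $p$ are all
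removed in the same round. In that round, $p$ maps each face other than the root to its parent, so the cycle
contains $r$ and $q$. A cycle of length two would make $q$ a child of $r$. In a cycle of length three, $u_q$ would
be an exit of a child of $r$ leading to $q$, contrary to Lemma~\ref{lm-three}. This proves (d).
\end{proof}

\section{Discharging phase}
\label{sect-discharge}

Let $G$ be a $D$-minimal graph, and fix $F$, $p$, the links $u_f$ and the sets $N_f$ as in
Lemma~\ref{lm-assign}. For $f\in F$, let $P_f$ be the thread of $u_f$. By Lemma~\ref{lm-assign}(a),
all vertices of $P_f$ belong to $N_f$. A link is {\em terminal} if it is an end of $P_f$ for some $f\in F$;
here the vertex of a one-vertex path counts as its end.

We give charge $2d-6$ to each $d$-vertex and charge $\ell-6$ to each $\ell$-face. By Euler's formula,
these charges sum to $-12$. They are moved according to five rules.

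\begin{description}
\item[Rule 1]
Each face of size at least eight gives $1/4$ to each of its vertices.
\item[Rule 2]
Each face $f\in F$ gives $3/2$ to each vertex of $N_f$.
\item[Rule 3]
Each face $f\in F$ takes $3/2$ from each of the two ends of $P_f$. If $P_f$ is a single vertex,
then $f$ takes $3$ from this vertex.
\item[Rule 4]
Each vertex gives $1/2$ to each incident $4$-face and $5$-face.
\item[Rule 5]
A terminal link gives $1/2$ to each incident $3$-face. Any other vertex gives $2$ to each incident $3$-face.
\end{description}

We begin the analysis with the vertices.

\begin{lemma}
\label{lm-vertex}
No vertex of $G$ ends with negative charge.
\end{lemma}

\begin{proof}
Let $v$ be a $d$-vertex, and suppose first that $v$ is a link. By Lemma~\ref{lm-link}, it lies on two faces of
size at least eight and on $d-2$ faces of size three. So it receives $1/2$ by Rule~1, and Rule~4 does not apply to it.

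If $v$ is not terminal, then it receives at least $3/2$ by Rule~2, because of Lemma~\ref{lm-assign}(b), and it loses
nothing by Rule~3. Its final charge is at least
$$2d-6+\frac12+\frac32-2(d-2)=0\;\mbox{.}$$

If $v$ is an end of $P_f$, then $v$ joins $f$ and $p(f)$, and $P_f$ is the thread of $v$. By Lemma~\ref{lm-assign}(d),
there is only one such face $f\in F$. The vertex $v$ receives $3/2$ from $f$ by Rule~2. By Lemma~\ref{lm-link}(c), either
$d=3$ and $P_f$ has two distinct ends, or $d=4$ and $P_f$ is a single vertex. The final charge of $v$ is at least
$\frac12+\frac32-\frac32-\frac12=0$ in the former case, and at least $2+\frac12+\frac32-3-2\cdot\frac12=0$ in the latter.

Now suppose that $v$ is not a link, so $d\ge 3$. If $v$ is an end of $P_f$, then $v\ne u_f$ and $P_f$ has two distinct ends.
Hence whatever $v$ loses to $f$ by Rule~3 it receives from $f$ by Rule~2, and we can disregard these two rules.
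We may assume that $v$ lies on a face of size at most five, as otherwise it gives nothing else away.

By Lemma~\ref{lm-conn}, a face that shares an edge with a face of size at most five has size at least $D-2\ge 8$.
Therefore $v$ receives at least $1/2$ by Rule~1 and lies on at most $\lfloor d/2\rfloor$ faces of size at most five.
If $d=3$, then $v$ lies on no $3$-face by Lemma~\ref{lm-link}, and it gives away $1/2$. If $d=4$, then $v$ lies on at most one
$3$-face by the same lemma, and it gives away at most $2+1/2$. If $d\ge 5$, then $v$ gives away at most
$2\lfloor d/2\rfloor\le 2d-6$. In each case, its final charge is non-negative.
\end{proof}

It remains to deal with the faces. Those in $F$ are handled together.

\begin{lemma}
\label{lm-face}
No face of $G$ outside $F$ ends with negative charge, and the final charges of the faces in $F$ have a non-negative sum.
\end{lemma}

\begin{proof}
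The faces of $F$ have size at least eight by Lemma~\ref{lm-link}(b). Consider an $\ell$-face outside $F$.
Its final charge is $\ell-6-\ell/4$ if $\ell\ge 8$, it is $\ell-6$ if $\ell\in\{6,7\}$, and it is $\ell-6+\ell/2$ if
$\ell\in\{4,5\}$. None of these numbers is negative.

A $3$-face starts with charge $-3$ and receives at least $2+\frac12+\frac12=3$, unless all three of its vertices are terminal
links. Suppose that they are, and let $g_1$, $g_2$ and $g_3$ be the faces on the other sides of its edges. These faces are
non-triangular, and each two of them are joined by one of the three links. So they are distinct, and each of the three pairs
$\{g_i,g_j\}$ is of the form $\{f,p(f)\}$ with $f\in F$. Different pairs come from different faces $f$. Hence $p$ permutes
$g_1$, $g_2$ and $g_3$ cyclically, which contradicts Lemma~\ref{lm-assign}(d).

Finally, by Lemma~\ref{lm-assign}(c), the final charges of the faces in $F$ sum to
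\begin{align*}
\sum_{f\in F}\left(|f|-6-\frac{|f|}{4}-\frac32|N_f|+3\right)
&\ge\sum_{f\in F}\left(\frac34|f|-3-\frac32\Bigl(|f|-s-\frac12\Bigr)\right)\\
&=\frac34\sum_{f\in F}\bigl(2s-3-|f|\bigr)\;\mbox{.}
\end{align*}
The last sum is non-negative because $|f|\le D\le 2s-3$.
\end{proof}

The rules preserve the total charge $-12$, whereas Lemmas~\ref{lm-vertex} and~\ref{lm-face} show that the final total is
non-negative. This contradiction proves the following theorem, and with it Theorem~\ref{thm-main}.

\begin{theorem}
\label{thm-our}
For $D\ge 10$, no plane graph is $D$-minimal. Hence $\lfloor 3\Delta^*/2\rfloor+2$ colors suffice for a cyclic coloring of any
plane graph with maximum face size $\Delta^*\ge 10$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{bib-amini13+}
O. Amini, L. Esperet, J. van den Heuvel:
A unified approach to distance-two colouring of graphs on surfaces,
Combinatorica 33 (2013), 253--296.
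\bibitem{bib-appel76+}
K. Appel, W. Haken:
Every planar map is four colorable,
Bull. Amer. Math. Soc. 82 (1976), 711--712.
\bibitem{bib-azarija12+}
J. Azarija, R. Erman, D. Kr\'al', M. Krnc, L. Stacho:
Cyclic colorings of plane graphs with independent faces,
European J. Combin. 33 (2012), 294--301.
\bibitem{bib-borodin84}
O. V. Borodin:
Solution of the Ringel problem on vertex-face coloring of planar graphs and coloring of $1$-planar graphs,
Metody Diskret. Analiz. 41 (1984), 12--26.
\bibitem{bib-borodin95}
O. V. Borodin:
A new proof of the 6 color theorem,
J. Graph Theory 19 (1995), 507--521.
\bibitem{bib-borodin07+}
O. V. Borodin, H. J. Broersma, A. Glebov, J. van den Heuvel:
A new upper bound on the cyclic chromatic number,
J. Graph Theory 54 (2007), 58--72.
\bibitem{bib-borodin99+}
O. V. Borodin, D. P. Sanders, Y. Zhao:
On cyclic colorings and their generalizations,
Discrete Math. 203 (1999), 23--40.
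\bibitem{bib-dvorak21+}
Z. Dvo\v r\'ak, M. Hebdige, F. Hl\'asek, D. Kr\'al', J. A. Noel:
Cyclic coloring of plane graphs with maximum face size 16 and 17,
European J. Combin. 94 (2021), 103287.
\bibitem{bib-havet08+}
F. Havet, J. van den Heuvel, C. McDiarmid, B. Reed:
List colouring squares of planar graphs,
arXiv:0807.3233.
\bibitem{bib-hebdige16+}
M. Hebdige, D. Kr\'al':
Third case of the Cyclic Coloring Conjecture,
SIAM J. Discrete Math. 30 (2016), 525--548.
\bibitem{bib-jendrol21+}
S. Jendrol', R. Sot\'ak:
On the cyclic coloring conjecture,
arXiv:2009.10436.
\bibitem{bib-kahn00}
J. Kahn:
Asymptotics of the list-chromatic index for multigraphs,
Random Structures Algorithms 17 (2000), 117--156.
\bibitem{bib-kral10+}
D. Kr\'al', L. Stacho:
Coloring plane graphs with independent crossings,
J. Graph Theory 64 (2010), 184--205.
\bibitem{bib-lu26+}
Y. Lu, G. Wang:
A proof of Wegner's conjecture for sufficiently large maximum degree,
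arXiv:2612.15150.
\bibitem{bib-mozhan83}
N. N. Mozhan:
Chromatic number of graphs with a density that does not exceed two-thirds of the maximal degree,
Metody Diskret. Analiz. 39 (1983), 52--65.
\bibitem{bib-ore69+}
O. Ore, M. D. Plummer:
Cyclic coloration of plane graphs,
in: Recent Progress in Combinatorics, Academic Press, 1969, 287--293.
\bibitem{bib-plummer87+}
M. D. Plummer, B. Toft:
Cyclic coloration of $3$-polytopes,
J. Graph Theory 11 (1987), 507--515.
\bibitem{bib-ringel65}
G. Ringel:
Ein Sechsfarbenproblem auf der Kugel,
Abh. Math. Sem. Univ. Hamburg 29 (1965), 107--117.
\bibitem{bib-sanders01+}
D. P. Sanders, Y. Zhao:
A new bound on the cyclic chromatic number,
J. Combin. Theory Ser. B 83 (2001), 102--111.
\bibitem{bib-shannon49}
C. E. Shannon:
A theorem on coloring the lines of a network,
J. Math. Phys. 28 (1949), 148--151.
\bibitem{bib-vizing64}
V. G. Vizing:
On an estimate of the chromatic class of a $p$-graph,
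Diskret. Analiz 3 (1964), 25--30.
\end{thebibliography}
\end{document}
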